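\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remar}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\GC}{\mathbf{G}}
\newcommand{\TC}{\mathbf{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[Split tori and the Steinberg square]
{Split tori, the conjugation character and the Steinberg square:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a finite simple group of Lie type. By a theorem of Heide, Saxl,
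Tiep and Zalesski, the conjugation character of $S$ and the square of its
Steinberg character both contain all irreducible characters of $S$, apart
from one character of $PSU_n(q)$ when $n$ is coprime to $2(q+1)$. We give a
short proof. It uses the maximally split torus in all types, and an induction
on the Dynkin diagram which needs only commutator relations in rank two.
The missing character is determined by an elementary argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about two characters of a finite simple group $S$ of Lie type
and their irreducible constituents. One is the permutation character $\pi_S$
of $S$ acting on itself by conjugation. The other is the square of the
Steinberg character $\St$.

For any finite group $H$, column orthogonality gives
\begin{equation}\label{pi}
\pi_H=\sum_{\chi\in\Irr(H)}\chi\bar\chi .
\end{equation}
The question whether $\pi_H$ contains all of $\Irr(H/Z(H))$ goes back to Roth
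\cite{Ro}, and Formanek \cite{Fo} showed that in general it does not. Passman
\cite{Pa} studied it through the annihilator $\Delta_H\subseteq\CC H$ of the
conjugation module. This ideal is the sum of the matrix algebras belonging to
the missing characters. Heide and Zalesski \cite{HZ} dealt with the
alternating and sporadic groups and found a family of unitary groups with
$\Delta_H\ne0$. The groups of Lie type were settled by Heide, Saxl, Tiep and
Zalesski \cite[Theorems 1.1 and 1.2]{HSTZ}, as follows.

\begin{thm}\label{main1}
Let $S$ be a finite simple group of Lie type.

{\rm (i)} If $S=PSU_n(q)$, where $n\ge3$ is coprime to $2(q+1)$, then $\pi_S$
misses exactly one irreducible character, namely the unique one of degree
$d=(q^n-q)/(q+1)$. Thus $\Delta_S\cong{\rm Mat}_d(\CC)$.

{\rm (ii)} In all other cases $\pi_S$ contains every irreducible character of
$S$. Thus $\Delta_S=0$.
\end{thm}

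\begin{thm}\label{main2}
The irreducible constituents of $\St^2$ are the same as those of $\pi_S$.
\end{thm}

Our purpose is to give a simpler proof of both theorems. Let $\GC$ be a simple
algebraic group of adjoint type in characteristic $p$, with a Steinberg
endomorphism $F$, and put $G=\GC^F$. Let $T=\TC^F$, where $\TC$ is an
$F$-stable maximal torus in an $F$-stable Borel subgroup. We call $T$ the
\emph{maximally split torus} of $G$. The simple groups of Lie type are the
groups $S=O^{p'}(G)$ that are simple.

\begin{remar}
The groups $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are included as $PSL_2(9)$,
$PSU_3(3)$ and $PSL_2(8)$. The Tits group ${}^2F_4(2)'$ is treated in Remark
\ref{tits}.
\end{remar}

As in \cite{HSTZ}, we use the fact that an irreducible module occurs in
$\St^2$ as soon as some maximal torus fixes a non-zero vector in it. The
following two results supply these vectors.

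\begin{thm}\label{split}
Suppose that $G$ is not of type ${}^2A_{2m}$. Let $M$ be a $\CC G$-module on
which every root subgroup acts faithfully. Then every linear character of $T$
occurs in $M$.
\end{thm}

\begin{thm}\label{unitary}
Let $G=PGU_n(q)$, where $n\ge3$ is odd and $(n,q)\ne(3,2)$. Exactly one
non-linear $\chi\in\Irr(G)$ has $[\chi|_T,1_T]=0$. It is the Weil character of
degree $(q^n-q)/(q+1)$.
\end{thm}

The proof in \cite{HSTZ} selects a cyclic torus for each family of groups. For
classical groups it depends on a theorem about regular orbits of cyclic
subgroups of projective linear groups, on the characterization of Weil modules
in \cite[Corollary 12.4]{GMST}, and on \cite[Theorem 1.1]{HZ}. For exceptional
groups it depends on the lists of semisimple centralizers, on lower bounds for
character degrees, on several generic character tables, and on a subgroup
$SL_2(q^7)$ of $E_7(q)$. None of these is used here. The cyclic tori give
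further results in \cite{HSTZ}, on single conjugacy classes, covering groups
and cross characteristic, and we do not reprove those.

The closest precedent for Theorem \ref{split} is the work of Monteiro and
Stasinski \cite[\S2]{MS}, who prove it for $PGL_n(q)$ and apply it to the
Steinberg square. They find a free orbit of the whole torus on the characters
of an abelian unipotent radical. We instead write $T$ as a product of cyclic
groups, one for each simple root, and pass to an eigenspace of one factor at a
time. The point is that the remaining root subgroups still act faithfully on
this eigenspace, and this can be seen in rank two.

For Theorem \ref{unitary} we apply Theorem \ref{split} to $PGU_{n-1}(q)$. We
then show that a certain Hecke algebra acts through a single matrix algebra on
the modules in question. This leaves room for only one character, and a
generating function identifies it.

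Section 2 collects three lemmas. Theorem \ref{split} is proved in Section 3,
the odd-dimensional unitary groups are studied in Section 4, and Section 5
completes the proofs of the other three theorems.

\medskip
\noindent{\bf Notation.} Modules are complex and finite-dimensional, and carry
an invariant positive definite Hermitian form. If a group $X$ acts on $M$,
then $M^X$ is its fixed space and $[M,X]=(M^X)^\perp$. Both spaces are stable
under the normalizer of $X$. The inner product of characters is written
$[\chi,\chi']$. A group acts \emph{fixed-point-freely} on a group $X$ if none
of its non-identity elements fixes a non-identity element of $X$. The full
unitary group is denoted by $U_n(q)$ or $U(V)$, and $\bar c=c^q$ for
$c\in\FF_{q^2}$.

\section{Preliminaries}

The first lemma is standard Clifford theory. Versions of it are also used in
\cite{HSTZ} and \cite{MS}.

\begin{lem}\label{free}
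Let $C$ and $X$ be subgroups of a finite group, with $C$ normalizing $X$, and
let $M$ be a $CX$-module. If some irreducible constituent of $M|_X$ has
trivial stabilizer in $C$, then $M|_C$ contains the regular module. This is so
if $C$ acts fixed-point-freely on $X$ and $X$ acts non-trivially on $M$.
\end{lem}

\begin{proof}
Take $v\neq0$ in the corresponding homogeneous component of $M|_X$. The
vectors $cv$, $c\in C$, lie in distinct components, so they are linearly
independent. If $C$ acts fixed-point-freely, then every non-trivial
irreducible character of $X$ has trivial stabilizer \cite[Theorem 6.34]{Is}.
\end{proof}

\begin{lem}\label{sym}
Let $X,Y$ be subgroups of a finite group acting on a module $M$. Then $X$ acts
trivially on $[M,Y]$ if and only if $Y$ acts trivially on $[M,X]$.
\end{lem}

\begin{proof}
Each condition says that $[M,X]$ is orthogonal to $[M,Y]$.
\end{proof}

The next lemma is needed only in Section 4. It could be read off from the
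character table of $U_2(q)$, but Gelfand's transposition argument gives a
direct proof.

\begin{lem}\label{u2}
Let $H=U_2(q)$, written in an orthonormal basis, and let
$D=\{\diag(c,1):c\bar c=1\}$. Let $\psi$ be a non-trivial linear character of
a Sylow $p$-subgroup $A$ of $H$, and let $\zeta\in\Irr(Z(H))$. Then at most
one irreducible $H$-module $\sigma$ with $\sigma^D=0$ lies above both $\zeta$
and $\psi$. Such a module contains $\psi$ exactly once.
\end{lem}

\begin{proof}
Put $Y=Z(H)A$ and $B=N_H(A)$, so that $|Y|=q(q+1)$, $|B:Y|=q-1$ and
$|H:B|=q+1$. Write $\Gamma=\Ind_Y^H(\zeta\times\psi)=\sum m_\sigma\sigma$. The
elements of $B\setminus Y$ normalize $Y$ and move $\psi$. For $h\notin B$ we
have $Y\cap Y^h=Z(H)$, so $H\setminus B$ consists of $q-1$ double cosets of
$Y$. Mackey's formula gives
\[
\sum_\sigma m_\sigma^2=1+(q-1)=q.
\]

A non-identity element of $D$ has two distinct eigenvalues, so it is not
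conjugate to an element of $Y$. Hence $\Gamma|_D$ is free, and
$\dim\Gamma^D=(q^2-1)/(q+1)=q-1$.

The two off-diagonal entries of any $h\in H$ have the same norm, so $h$ is
$D$-conjugate to its transpose. Thus transposition is an anti-automorphism
fixing every double coset of $D$. The algebra $\End_H(\Ind_D^H1_D)$ is
therefore commutative, that is, $\dim\sigma^D\le1$ for all $\sigma$. It follows
that $\sum_{\sigma^D\ne0}m_\sigma=q-1$, and so
$\sum_{\sigma^D=0}m_\sigma^2\le1$.
\end{proof}

\section{The groups $G$ not of type ${}^2A_{2m}$}

Until the last paragraph of this section we assume that $G$ is not of type
${}^2A_{2m}$, and is neither ${}^2G_2(3^f)$ nor $G_2(3^f)$.

\subsection{Root subgroups}

Let $I$ be the set of simple roots of the $BN$-pair of $G$, and let $X_\gamma$
be the root subgroup of a root $\gamma$. These subgroups are normalized by $T$
and permuted by the Weyl group. Each is the additive group of a finite field,
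except that in ${}^2B_2$ and ${}^2F_4$ one orbit consists of Sylow
$2$-subgroups of Suzuki groups. We say that those are of \emph{Suzuki type}.
In ${}^2F_4$ we call the roots of the other orbit long. For $J\subseteq I$ put
\[
L_J=\lan T,X_{\alpha},X_{-\alpha}:\alpha\in J\ran .
\]
This group contains the $X_\gamma$ with $\gamma$ in the span of $J$, which we
call its root subgroups. It also contains representatives of the corresponding
reflections.

Each $\alpha\in I$ corresponds to an $F$-orbit of simple roots of $\GC$. Let
$T_\alpha\le T$ be the common kernel of the simple roots outside this orbit.
As $\GC$ is adjoint, its simple roots form a basis of the character group of
$\TC$. This gives the following.

\begin{itemize}
\item[(T)] $T=\prod_{\alpha\in I}T_\alpha$ is a direct product. The group
$T_\alpha$ centralizes $X_{\pm\beta}$ for $\beta\in I\setminus\{\alpha\}$ and
acts fixed-point-freely on $X_\alpha$. It is transitive on
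$X_\alpha\setminus\{1\}$ unless $X_\alpha$ is of Suzuki type.
\end{itemize}

Indeed, $T_\alpha$ is the multiplicative group of the field parametrizing
$X_\alpha$, and it acts by $x(u)\mapsto x(cu)$. In Suzuki type it acts by
$x(u,v)\mapsto x(cu,c^{1+\theta}v)$, where $\theta$ is the field automorphism
with $c^{\theta^2}=c^2$. The map $c\mapsto c^{1+\theta}$ is injective because
$(1+\theta)(\theta-1)=1$.

For distinct $\alpha,\beta\in I$, the groups $X_\alpha$ and $X_{-\beta}$
commute. If $\alpha$ and $\beta$ are joined in the diagram, they span a system
of $2k$ roots, where $k\in\{3,4,6,8\}$. Call two of these roots
\emph{neighbours} if the angle between them is $\pi/k$. For instance, $\alpha$
and $-\beta$ are neighbours. We need the following instances of the commutator
relations in this system (see \cite[Theorems 1.12.1 and 2.4.5]{GLS}, and also
\cite{Ti} for $k=8$).

\begin{itemize}
\item[(C1)] Let $k=3$, and let $\gamma,\delta$ be neighbours. Then
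$X_{\gamma-\delta}$ centralizes $X_\gamma$, and
$[X_\delta,X_{\gamma-\delta}]=X_\gamma$.

\item[(C2)] Let $k=4$, and let $\{a,b\}$ be a base with $a$ long. Then $X_a$
centralizes $X_{a+2b}$. If $1\ne x\in X_a$ and $1\ne y\in X_b$, then
$[x,y]=zz'$ with $1\ne z\in X_{a+b}$ and $1\ne z'\in X_{a+2b}$.

\item[(C3)] Let $k=6$ or $8$, and let $\delta,\delta'$ be the two neighbours of
a long root $\gamma$. Then $1\ne[X_\delta,X_{\delta'}]\le X_\gamma$.
\end{itemize}

In suitable parameters, the commutator in (C3) is $x_\gamma(\pm3uv)$ for
$G_2$, $x_\gamma(\pm\Tr(uv))$ for ${}^3D_4$, and $x_\gamma(uv)$ for ${}^2F_4$.
The factor $3$ is the reason for setting $G_2(3^f)$ aside.

\begin{lem}\label{all}
Let $J\subseteq I$ be connected, with single and double bonds only, and with
no root subgroup of Suzuki type. If one root subgroup of $L_J$ acts
non-trivially on an $L_J$-module, then all of them act faithfully.
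\end{lem}

\begin{proof}
By (T), each root subgroup acts either trivially or faithfully. Root subgroups
for roots of equal length are conjugate in $L_J$. If there are two lengths,
then $J$ has a double bond. By (C2), a normal subgroup containing the root
subgroups of either length then meets those of the other length non-trivially.
\end{proof}

\begin{lem}\label{key}
Let $\alpha,\beta\in J\subseteq I$ be joined in the diagram. Let $M$ be an
$L_J$-module on which the root subgroups of $L_J$ act faithfully. Then
$X_\alpha$ acts non-trivially on $[M,X_{-\beta}]$.
\end{lem}

\begin{proof}
Suppose not. Write $\{\alpha,-\beta\}=\{\gamma,\delta\}$, with $\gamma$ long
if $k>3$. Let $C$ be the kernel of the action of $N_{L_J}(X_\gamma)$ on
$[M,X_\gamma]$. Then $C$ is normal in $N_{L_J}(X_\gamma)$. It contains
$X_\delta$ by Lemma \ref{sym}, and $C\cap X_\gamma=1$ by faithfulness.

If $k=3$, then (C1) gives $X_\gamma\le C$, a contradiction. Otherwise $k$ is
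even, so the rank two system has a root orthogonal to $\gamma$. The reflection
in that root fixes $\gamma$ and sends $\delta$ to the other neighbour
$\delta'$ of $\gamma$. Hence $X_{\delta'}\le C$. For $k=6$ or $8$ this
contradicts (C3). For $k=4$ take $b=\delta$ and $a=\gamma-2\delta$ in (C2), so
that $\delta'=a+b$. Then $[x,y]$ and $z$ lie in $C$, whence
$1\ne z'\in C\cap X_\gamma$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{split}}

Fix $\lambda\in\Irr(T)$. For $J\subseteq I$ put
\[
M_J=\{v\in M: tv=\lambda(t)v\text{ for all }t\in T_\gamma
\text{ and all }\gamma\in I\setminus J\}.
\]
By (T) this is an $L_J$-module. We must show that $M_\emptyset\ne0$. Call a
non-empty connected set $J$ \emph{good} if the root subgroups of $L_J$ act
faithfully on $M_J$. By hypothesis, $I$ is good.

Let $J$ be good with $|J|\ge2$. Choose an end node $\alpha$ of $J$, taking the
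node of Suzuki type in the case of ${}^2F_4$. Let $\beta\in J$ be joined to
$\alpha$. The space $[M_J,X_{-\beta}]$ is stable under $T_\alpha X_\alpha$,
and $X_\alpha$ acts non-trivially on it by Lemma \ref{key}. By (T) and Lemma
\ref{free}, it contains a vector $v\ne0$ on which $T_\alpha$ acts through
$\lambda$. Then $v\in M_{J\setminus\{\alpha\}}$, and $X_{-\beta}$ does not fix
$v$. So $J\setminus\{\alpha\}$ is good by Lemma \ref{all}.

Repeating this step, we reach a good set $\{\alpha\}$. Lemma \ref{free},
applied to the action of $T_\alpha X_\alpha$ on $M_{\{\alpha\}}$, gives
$M_\emptyset\neq0$.

Two families with $q=3^f$ remain. In ${}^2G_2(q)$ the torus $T$, of order
$q-1$, permutes regularly the non-identity elements of the centre of the root
subgroup, so Lemma \ref{free} applies directly. In $G_2(q)$ the long root
subgroups generate a subgroup $SL_3(q)\cong PGL_3(q)$ with maximally split
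torus $T$, and the theorem has already been proved for this subgroup. \qed

\section{Unitary groups of odd dimension}

Let $n=2m+1\ge3$ and $(n,q)\ne(3,2)$, so that $SU_n(q)$ is quasisimple. In
this section only, $G$ denotes $U_n(q)=U(V)$, with centre $Z$. The Hermitian
form on $V$ is linear in its first variable. Choose a basis consisting of
mutually orthogonal hyperbolic pairs $e_i,f_i$ $(1\le i\le m)$ and a vector
$v_0$ orthogonal to them, with $(v_0,v_0)=1$. Let $T$ be the diagonal
subgroup. Then $T/Z$ is the maximally split torus of $PGU_n(q)$. Let $D\le T$
be the pointwise stabilizer of $v_0^\perp$, a cyclic group of order $q+1$.

For an isotropic vector $u\neq0$, let $A_u$ be the group of transvections
$x\mapsto x+a(x,u)u$ with $a+\bar a=0$. Let $Q_u$ be the group of elements of
$G$ acting trivially on $\lan u\ran$ and on $u^\perp/\lan u\ran$. Put
\[
A=A_{e_1},\qquad Q=Q_{e_1},\qquad W=\lan e_1,f_1\ran^\perp .
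\]
Let $P$ be the stabilizer of $\lan e_1\ran$, and let $K=Q\rtimes U(W)$ be the
stabilizer of $e_1$. The elements of $Q$ are the maps
\begin{equation}\label{Q}
e_1\mapsto e_1,\qquad x\mapsto x-(x,w)e_1\quad(x\in W),\qquad
f_1\mapsto f_1+w+ce_1,
\end{equation}
where $w\in W$ and $c+\bar c=-(w,w)$. The parameter $w$ identifies $Q/A$ with
$W$.

Fix a non-trivial linear character $\psi$ of $A$, and let $\ep\in\CC A$ be the
corresponding idempotent. An element of $P$ multiplying $e_1$ by $c$ acts on
$A$ as multiplication by $c\bar c$. So $P$ is transitive on the non-trivial
linear characters of $A$, and the stabilizer of $\psi$ in $P$ is $ZK$.

Commutators in $Q$ are given, up to sign, by $(w,w')-(w',w)$, and composing
with $\psi$ gives a non-degenerate pairing on $W$. Hence $Q$ has a unique
irreducible representation above $\psi$, that is, $\CC Q\ep$ is a simple
algebra. In the same way, the subgroup $Q_0\le Q$ defined by
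$w\in\lan v_0\ran$ has a unique irreducible representation $\rho$ above
$\psi$, of degree $q$.

\subsection{Modules without $T$-fixed vectors}

We begin with a well-known fact of Hall--Higman type (compare
\cite[Chapter B, \S9]{DH}).

\begin{lem}\label{heis}
The representation $\rho$ has an extension to $Q_0D$ which contains every
non-trivial linear character of $D$.
\end{lem}

\begin{proof}
As $D$ is cyclic and fixes $\rho$, there is an extension, which we also call
$\rho$. The $q^2$ matrices $\rho(x)$, with $x$ in a transversal of $A$ in
$Q_0$, form a basis of the full matrix algebra. Conjugation by $\rho(d)$,
where $1\ne d\in D$, permutes the lines they span and fixes only the line of
scalars. Hence $|\Tr\rho(d)|^2=1$. The multiplicities $m_\nu$ of the linear
characters $\nu$ of $D$ therefore satisfy
\[
\sum m_\nu^2=\frac{q^2+q}{q+1}=q=\sum m_\nu .
\]
So exactly one of the $q+1$ characters $\nu$ is absent. After twisting by a
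character of $D$, the absent one is $1_D$.
\end{proof}

In the next two lemmas, $M$ is a $G$-module such that
\begin{equation}\label{hyp}
M^Z=M,\qquad M^{SU_n(q)}=0,\qquad M^T=0 .
\end{equation}

\begin{lem}\label{small}
{\rm (i)} $M^{A_u}=M^{Q_u}$ for every isotropic vector $u\ne0$.

{\rm (ii)} $M^D=0$.
\end{lem}

\begin{proof}
(i) We may take $u=e_1$. The linear characters of $Q/A=W$ are the maps
$\lambda_y:w\mapsto\psi_0((w,y))$, where $y\in W$ and $\psi_0$ is a fixed
non-trivial additive character of $\FF_{q^2}$. Suppose that $\lambda_y$ occurs
in $M^A$ for some $y\ne0$. If $m=1$, then $y$ is a multiple of $v_0$. If
$m\ge2$, we may conjugate by $U(W)$ to get
\[
y=v_0+e_2+\dots+e_m+cf_2 .
\]
This follows from Witt's theorem, since the norm $1+c+\bar c$ of this vector
takes every value in $\FF_q$.

An element $t\in T$ with $te_1=t_1e_1$ acts on $Q/A$ by $w\mapsto\bar t_1tw$.
So it fixes $\lambda_y$ only if $ty=t_1y$. In that case $t$ multiplies each of
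$v_0,e_1,\dots,e_m$ by $t_1$, which forces $t\in Z$. Lemma \ref{free}, applied
in $G/Z$, now gives $M^T\ne0$, contrary to \eqref{hyp}.

(ii) The group $G_1=U(v_0^\perp)\cong U_{2m}(q)$ acts on $M^D$. Its centre
lies in $ZD$, so $M^D$ is a module for $PGU_{2m}(q)$. Since
$T=D\times(T\cap G_1)$, the maximally split torus of $PGU_{2m}(q)$ fixes no
non-zero vector of $M^D$. By Theorem \ref{split} and Lemma \ref{all}, the root
subgroups $A_{e_1}$ and $A_{f_1}$ act trivially on $M^D$. By (i), so do
$Q_{e_1}$ and $Q_{f_1}$. These two groups generate $SU_n(q)$, so $M^D=0$.
\end{proof}

\begin{lem}\label{hecke}
Let $R$ and $R_0$ be the images of $\CC G$ and $\CC Q\ep$ in $\End(M)$. Then
$\ep R\ep=R_0$.
\end{lem}

\begin{proof}
We compute in $\End(M)$, and show that $\ep g\ep\in R_0$ for all $g\in G$.
There are three cases, according to the position of $ge_1$.

\smallskip
1) \emph{Suppose that $g\in P$.} As a $Q_0D$-module, $\ep M\cong\rho\otimes E$,
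where $\rho$ is extended as in Lemma \ref{heis} and $E$ is a module for
$Q_0D/Q_0\cong D$. Since $M^D=0$, no non-trivial character of $D$ occurs in
$E$. So $\ep M$ is a multiple of $\rho$. As $\rho(\CC Q_0)$ is the full matrix
algebra, $d\ep\in R_0$ for all $d\in D$.

The group $K$ commutes with $\ep$ and normalizes $R_0$. Hence
$\{k\in K:k\ep\in R_0\}$ is a normal subgroup of $K$, and it contains $Q$ and
$D$. A finite unitary group other than $U_2(2)$ is generated by its
quasi-reflections, that is, by the elements fixing a non-degenerate hyperplane
pointwise \cite[Chapter II, \S3]{Di}. As $\dim W$ is odd, $U(W)$ is therefore
generated by the $U(W)$-conjugates of $D$. Thus $k\ep\in R_0$ for all
$k\in K$. Finally, $Z$ acts trivially, and $\ep g\ep=0$ for
$g\in P\setminus ZK$.

\smallskip
2) \emph{Suppose that $\Pi=\lan e_1,ge_1\ran$ is a totally isotropic plane.}
Take a basis $u_1,u_2$ of $\Pi$. The maps
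\[
x\mapsto x+\sum_{i,j} b_{ij}(x,u_j)u_i,\qquad \bar b_{ij}=-b_{ji},
\]
form an abelian group $N\le K$, which contains $A_u$ for all $0\ne u\in\Pi$.
Regard $\psi$ as a character of $\{a:a+\bar a=0\}$. Each $\theta\in\Irr(N)$
has the form $(b_{ij})\mapsto\psi(\sum b_{ij}h_{ij})$ for a Hermitian matrix
$(h_{ij})$. For $u=c_1u_1+c_2u_2$, its restriction to $A_u$ is
$a\mapsto\psi(a\sum h_{ij}c_i\bar c_j)$. A Hermitian form in two variables
over $\FF_{q^2}$ has a non-trivial zero, so $\theta$ is trivial on some $A_u$.

Let $\ep_\theta\in\CC N$ be the idempotent of $\theta$. Then
\[
\ep g\ep=\ep\,(g\ep g^{-1})\,g=\sum_\theta\ep_\theta\, g,
\]
where each $\theta$ in the sum is non-trivial on both $A_{e_1}$ and
$A_{ge_1}$. Fix such a $\theta$, and choose $0\neq u\in\Pi$ with $\theta$
trivial on $A_u$. Then $u$ is proportional to neither $e_1$ nor $ge_1$. By the
analogue of \eqref{Q} for $Q_u$, the $Q_u$-orbit of $ge_1$ is
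$ge_1+\lan u\ran$, and this set meets $\lan e_1\ran$. So $yg\in P$ for some
$y\in Q_u$.

By Lemma \ref{small}(i), $y^{-1}\ep_\theta=\ep_\theta$. Taking adjoints gives
$\ep_\theta y=\ep_\theta$. Therefore $\ep_\theta g=\ep_\theta\, yg$ lies in
the image of $\CC P$, and hence so does $\ep g\ep$. Multiplying on both sides
by $\ep$ and using 1), we obtain $\ep g\ep\in R_0$.

\smallskip
3) \emph{Suppose that $\Pi=\lan e_1,ge_1\ran$ is a hyperbolic plane.} Put
$H=U(\Pi)$. By Witt's theorem, $g=hk$ with $h\in H$ and $k\in K$. By 1), it is
enough to consider $\ep h\ep$. The group $H\cong U_2(q)$ contains $A$ and a
$G$-conjugate of $D$. By Lemma \ref{small}(ii), this conjugate fixes no
non-zero vector of $M$. So Lemma \ref{u2} shows that $\ep h\ep$ acts as a
scalar on each eigenspace of $Z(H)$ in $\ep M$. It is therefore a linear
combination of the operators $\ep z\ep$ with $z\in Z(H)$. As $Z(H)\le P$,
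these lie in $R_0$ by 1).
\end{proof}

\begin{prop}\label{atmost}
Up to isomorphism, $G/Z$ has at most one irreducible module of dimension
greater than $1$ with no non-zero $T$-fixed vector.
\end{prop}

\begin{proof}
Suppose that $M_1$ and $M_2$ are non-isomorphic modules of this kind. Then
$M=M_1\oplus M_2$ satisfies \eqref{hyp}. The conjugates of $A$ generate
$SU_n(q)$, so $A$ acts non-trivially on each $M_i$, and thus $\ep M_i\ne0$.
Hence $\ep R\ep=\End(\ep M_1)\times\End(\ep M_2)$ is a product of two non-zero
algebras. But by Lemma \ref{hecke} it is a quotient of the simple algebra
$\CC Q\ep$.
\end{proof}

\subsection{The Weil character}

We recall two classical facts. First, the function
\[
\omega(g)=(-1)^n(-q)^{\dim\Ker(g-1)}
\]
is a character of $U_n(q)$. Its component $\omega_0$ on which $Z$ acts
trivially is irreducible, and remains so on $SU_n(q)$; see \cite{Ge} and
\cite[\S4]{TZ2}. Averaging over $Z$ gives $\omega_0(1)=(q^n-q)/(q+1)$, since
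$n$ is odd.

Second, we use Wall's description of the conjugacy classes \cite[\S2.6]{Wa}.
Let $O$ run over the orbits of $c\mapsto c^{-q}$ on
$\overline{\FF}_q^{\times}$. The classes of $U_r(q)$ correspond to the
families of partitions $(\mu_O)$ with $\sum|O||\mu_O|=r$, where $\mu_O$ lists
the sizes of the Jordan blocks for an eigenvalue in $O$. The number of classes
is the coefficient of $x^r$ in $\prod_{i\ge1}(1+x^i)/(1-qx^i)$.

For $n$ coprime to $q+1$, the next result goes back to \cite{HZ}.

\begin{prop}\label{weil}
For every $\chi\in\Irr(U_n(q))$ we have $[\chi\bar\chi,\omega_0]=0$.
\end{prop}

\begin{proof}
Let $s_r$ be the sum of $(-q)^{\dim\Ker(g-1)}$ over a set of class
representatives $g$ of $U_r(q)$, with $s_0=1$. In the generating function for
the class numbers, the orbit $O=\{1\}$ contributes the factor
$\prod_i(1-x^i)^{-1}$. Now $\dim\Ker(g-1)$ is the number of parts of
$\mu_{\{1\}}$. Giving each part the weight $-q$ changes this factor to
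$\prod_i(1+qx^i)^{-1}$. Hence
\[
\sum_{r\ge0}s_rx^r=\prod_{i\ge1}\frac{(1+x^i)(1-x^i)}{(1-qx^i)(1+qx^i)}
=\prod_{i\ge1}\frac{1-x^{2i}}{1-q^2x^{2i}} .
\]
This is a series in $x^2$, so $s_n=0$. Since $\pi_G(g)=|C_G(g)|$, we get
$[\pi_G,\omega]=-s_n=0$. The claim follows from \eqref{pi}.
\end{proof}

\section{The square of the Steinberg character}

We return to the notation of the introduction, with $G=\GC^F$ adjoint. The
following lemma is a form of an identity of Deligne and Lusztig
\cite[7.15.2]{DL}, and its use for this problem comes from \cite{HSTZ}.

\begin{lem}\label{st}
Let $M$ be a $G$-module with character $\phi$. If $M^T\ne0$, then
$[\St_G^2,\phi]>0$.
\end{lem}

\begin{proof}
If $g\in G$ is not semisimple, then $\St_G(g)=0$. If $g$ is semisimple, then
$\St_G(g)=\pm|\mathbf{C}^F|_p$, where $\mathbf C=C_{\GC}(g)^\circ$
\cite[Theorem 6.5.9]{Ca}. The maximal tori of $\GC$ containing $g$ are then
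the maximal tori of $\mathbf C$. By a theorem of Steinberg, exactly
$|\mathbf{C}^F|_p^2$ of them are $F$-stable \cite[Theorem 3.4.1]{Ca}.

So for every $g\in G$, the value $\St_G(g)^2$ is the number of $F$-stable
maximal tori $\TC'$ containing $g$. It follows that
\[
|G|\,[\St_G^2,\phi]=\sum_{\TC'}\ \sum_{t\in\TC'^F}\overline{\phi(t)}
=\sum_{\TC'}|\TC'^F|\dim M^{\TC'^F}\ \ge\ |T|\dim M^T. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{unitary}]
The real character $\St_G$ inflates to an irreducible character of $U_n(q)$.
So $[\St_G^2,\omega_0]=0$ by Proposition \ref{weil}, and then
$[\omega_0|_T,1_T]=0$ by Lemma \ref{st}. By Proposition \ref{atmost}, no other
non-linear irreducible character has this property.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
The character $\St=\St_G|_S$ is real and irreducible. Thus $\St^2$ contains
$1_S$, and by \eqref{pi} all its constituents occur in $\pi_S$.

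Suppose that $\chi\in\Irr(S)$ does not occur in $\St^2$, and let $M$ afford
$\Ind_S^G\chi$. By Frobenius reciprocity and Lemma \ref{st}, $M^T=0$. Since
$\chi\ne1_S$, the simple group $S$ acts faithfully on $M$, and hence so do the
root subgroups. By Theorem \ref{split}, $G=PGU_n(q)$ with $n$ odd.

As $S$ is perfect, $M$ has no linear constituent. Theorem \ref{unitary} then
shows that $\Ind_S^G\chi$ is a multiple of $\omega_0$. Since $\omega_0|_S$ is
irreducible, reciprocity gives $\chi=\omega_0|_S$ and $\Ind_S^G\chi=\omega_0$.
Comparing degrees, we find $\gcd(n,q+1)=|G:S|=1$. So $n$ is coprime to
$2(q+1)$ and $\chi=\omega_0$.

Conversely, let $S=PSU_n(q)$ with $n\ge3$ coprime to $2(q+1)$. Then
$S=PGU_n(q)$ is a quotient of $U_n(q)$. By Proposition \ref{weil} and
\eqref{pi}, $\omega_0$ does not occur in $\pi_S$, and so it does not occur in
$\St^2$ either.

This determines the constituents of both characters. The word ``unique'' in
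Theorem \ref{main1}(i) records the known fact that $\omega_0$ is the only
irreducible character of $S$ of its degree \cite{TZ1}. That fact serves only
to name the missing character.
\end{proof}

\begin{remar}\label{tits}
Let $S={}^2F_4(2)'$, of order $17971200$. The Steinberg character of
${}^2F_4(2)$ restricts to $S$ as the sum of two irreducible characters of
degree $2048$. Let $\sigma$ be either of them. By \cite{At}, $\sigma$ is real,
$|\sigma(g)|\le4$ for $g\ne1$, and $\chi(1)\ge26$ for
$1_S\ne\chi\in\Irr(S)$. The Cauchy--Schwarz inequality gives
\[
[\sigma^2,\chi]\ \ge\ \frac{2048^2\cdot26}{|S|}
-\frac4{|S|}\sum_{g\in S}|\sigma(g)\chi(g)|\ >\ 6-4 .
\]
So $\sigma^2$ and $\pi_S$ contain every irreducible character of this group as
well.
\end{remar}

\end{document}
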